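\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,algorithm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\operatorname{\mathbf{E}}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dtv}{\mathrm{d}_{\mathrm{TV}}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cube}{\{-1,1\}^n}
\newcommand{\bM}{\bm{M}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\bZ}{\bm{Z}}
\newcommand{\bU}{\bm{U}}
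\newcommand{\bW}{\bm{W}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bp}{\bm{p}}

\title{Detecting Low-Degree Truncation by the Fourth Moment Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that samples come either from a known distribution over $\R^n$ or from its truncation by an unknown degree-$d$ polynomial threshold function. De, Li, Nadimpalli and Servedio (STOC 2024) showed that $O(n^{d/2})$ samples suffice to decide which, provided that the distribution is a hypercontractive product and the truncation set is not too small. They also proved a matching lower bound. We give short, self-contained proofs of both results:
\begin{itemize}
\item The upper bound follows from a pointwise inequality and a fourth moment estimate for the inner product of two i.i.d.\ sums. We obtain the same sample complexity and running time with no lower bound on the volume of the truncation set. The sample bound does not need a product distribution.
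\item The $\Omega(n^{d/2})$ lower bound over $\cube$ follows from a reflection argument and one expectation, and holds for truncation sets of volume exactly $1/2$.
\end{itemize}
\end{abstract}

\section{Introduction}

Data is \emph{truncated} when every observation outside some set has been discarded. Statisticians have estimated parameters from such data since Galton \cite{Gal97}, and efficient high-dimensional estimators are now known in many settings \cite{DGTZ18,KTZ19}. Before estimating anything, one may ask whether any observations were discarded. De, Nadimpalli and Servedio \cite{DNS23} studied this question for Gaussian data and convex truncation sets.

\medskip\noindent\textbf{Prior Work: Low-Degree Truncation.}
De, Li, Nadimpalli and Servedio \cite{DLNS24} considered truncation by a degree-$d$ \emph{polynomial threshold function} (PTF), that is, conditioning on $p(x)\ge0$ for an unknown polynomial $p$ of degree at most $d$. Their algorithm maps each sample to its vector of low-degree features and takes the inner product of two independent averages of these vectors. Most of their proof goes into bounding the variance of this statistic under the truncated distribution. That step uses the level-$k$ inequalities, two lemmas about products of orthogonal polynomials, and a matrix norm estimate that treats large and small truncation sets separately. It is also the source of their assumption that the truncation set has volume at least $2^{-n^{1/(4d+2)}}$.

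\medskip\noindent\textbf{This Work: Dropping the Variance Bound.}
We show that this step can be omitted. To detect truncation it is enough that the statistic be large in absolute value with constant probability, and we prove this without knowing how large its variance is.

\subsection{Our Results}

\noindent\textbf{An Efficient Algorithm.}
Our main contribution is a short proof of the algorithmic theorem of \cite{DLNS24}, in the following stronger form.

\begin{theorem}[Detecting PTF truncation, informal]\label{thm:ub-informal}
Fix $d$ and a hypercontractive product distribution $\mu^{\otimes n}$. There is an algorithm that takes $O(n^{d/2}/\eps^2)$ samples, spends $O(n^d)$ time on each, and distinguishes $\mu^{\otimes n}$ from its truncation by any degree-$d$ PTF whose volume lies in $(0,1-\eps]$.
\end{theorem}

The sample bound uses only that the $L^1$ and $L^2$ norms of degree-$d$ polynomials are comparable; see Theorem~\ref{thm:ub}.

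\medskip\noindent\textbf{A Matching Lower Bound.}
We also shorten the proof from \cite{DLNS24} that the exponent is optimal.

\begin{theorem}[Lower bound, informal]\label{thm:lb-informal}
Fix $d$. Distinguishing the uniform distribution on $\cube$ from its truncation by an unknown degree-$d$ PTF of volume $1/2$ takes $\Omega(n^{d/2})$ samples.
\end{theorem}

\subsection{Techniques}

\subsubsection{Overview of Theorem~\ref{thm:ub-informal}}

The proof has two steps. The first is that truncation moves the mean of the feature vector. If $f=\ind\{p\ge0\}$ has volume at most $1-\eps$, then
\[
\Big(\frac{f(x)}{\vol(f)}-1\Big)\,p(x)\ \ge\ \eps\,|p(x)|\qquad\text{for every }x,
\]
so truncation raises the mean of $p$ by at least $\eps\|p\|_1$. Since the inequality is pointwise, we can integrate it over only those $x$ whose feature vector is not too long. This lets us work with bounded features, however small $\vol(f)$ is.

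The second step concerns arbitrary random vectors. Let $\bX$ and $\bY$ be independent copies of a sum of i.i.d.\ vectors, each of length at most $\|\E\bX\|$. We show that $\bM=\ip{\bX,\bY}$ satisfies $\E\bM^4\le225(\E\bM^2)^2$. By the Paley--Zygmund inequality, $|\bM|\ge\frac12\|\E\bX\|^2$ with constant probability. The test therefore computes $|\bM|$ a constant number of times and reports truncation if it is ever large. An upper bound on $\E\bM^2$ is needed only for un-truncated samples, where it follows from orthonormality.

\subsubsection{Overview of Theorem~\ref{thm:lb-informal}}

Following \cite{DLNS24}, we truncate by a polynomial with Gaussian coefficients and compare its values at random points with independent Gaussians. We choose its monomials so that a fixed reflection of the cube negates it. The PTF is then exactly balanced, and a truncated sample is a uniform point, reflected if the polynomial is negative there. This replaces the volume concentration lemma and the rejection sampling reduction of \cite{DLNS24}. We also need only the expected distance of the covariance matrix from the identity, and so omit their concentration estimate for it.

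\subsection{Related Work}

The polynomial features and the inner product statistic are those of \cite{DLNS24}. Our algorithm differs from theirs in that it clips long feature vectors, takes an absolute value, and repeats. For readers interested in the unmodified statistic, Appendix~\ref{app:original} gives a short analysis of it; the main text does not use this appendix.

The idea of taking an absolute value and arguing by anti-concentration is due to Diakonikolas, Kane and Pensia \cite{DKP23}, in their work on Gaussian mean testing. They use the Carbery--Wright inequality \cite{CW01}, which applies to log-concave data. A distribution truncated by a PTF need not be log-concave, and Lemma~\ref{lem:fourth} is our substitute. It is an instance of the classical fourth moment method (see \cite{Ber97}). Canonne, Chen, Kamath, Levi and Waingarten \cite{CCK21} had earlier given a mean tester for arbitrary distributions on the hypercube. It examines a sequence of powers of the pairwise inner products, in time quadratic in the number of samples, and relies on the same tensor identity~\eqref{eq:tensor} that we use. Correlating a threshold function with its defining polynomial, as in our first step, goes back to Chow \cite{Cho61} and to Gotsman and Linial \cite{GL94}, and is also how \cite{DLNS24} bound the mean. The Gaussian comparison in the lower bound was used for halfspaces in \cite{BBBY12,DNS23}.

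Elsewhere, He and Nadimpalli \cite{HN23} study truncation by juntas, and Chen et al.\ \cite{CDH26} apply the inner product statistic to relative-error halfspace testing. Lee, Mehrotra and Zampetakis \cite{LMZ26} detect truncation for non-product distributions and for more general sets, by learning from positive samples. Their efficient learner assumes a lower bound on the volume, and its sample complexity is polynomial in $n^k$, where $k$ is an approximation degree for the set.

\section{Preliminaries}

Throughout, $d\ge1$ is a constant and $\cP$ is a known distribution over $\R^n$ with finite moments of order $2d$. Random variables are in boldface. For a function $q$ on $\R^n$ we write $\E_{\cP}q$ for its mean under $\cP$, and $\|q\|_r=(\E_{\cP}|q|^r)^{1/r}$. A degree-$d$ PTF is a function $f=\ind\{p\ge0\}$ with $\deg p\le d$. Its \emph{volume} is $\vol(f)=\E_{\cP}f$. If $\vol(f)>0$, the \emph{truncation} $\cP|_f$ is the distribution with density $f/\vol(f)$ with respect to $\cP$. Note that $\dtv(\cP,\cP|_f)=1-\vol(f)$.

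For a vector, matrix or tensor, $\|\cdot\|$ without a subscript is the Euclidean norm of its list of entries. It satisfies $\|A\otimes B\|=\|A\|\,\|B\|$ and is unchanged when tensor factors are permuted. Since $\ip{u,v}^k=\ip{u^{\otimes k},v^{\otimes k}}$, i.i.d.\ random vectors $\bU,\bU'$ with finite $k$th moments satisfy
\begin{equation}\label{eq:tensor}
\E\ip{\bU,\bU'}^k=\|\E\bU^{\otimes k}\|^2 .
\end{equation}
If $\bX$ is a sum of $T$ independent copies of $\bZ$, then expanding the square gives
\begin{equation}\label{eq:square}
\E\bX^{\otimes2}=T\,\E\bZ^{\otimes2}+T(T-1)\,(\E\bZ)^{\otimes2}.
\end{equation}
We use the Paley--Zygmund inequality in the form
\begin{equation}\label{eq:pz}
\Pr\big[\bW\ge\tfrac14\E\bW\big]\ \ge\ \frac9{16}\cdot\frac{(\E\bW)^2}{\E\bW^2}\qquad\text{for }\bW\ge0\text{ with }0<\E\bW^2<\infty .
\end{equation}

\subsection{Polynomial Features}\label{sec:features}

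The polynomials of degree at most $d$ form a subspace of $L^2(\cP)$ of some dimension $m\le\binom{n+d}{d}$. Fix an orthonormal basis $\chi_1\equiv1,\chi_2,\dots,\chi_m$ of it, and let $\Phi(x)=(\chi_1(x),\dots,\chi_m(x))$. Then
\[
\E_{\cP}\Phi=e_1:=(1,0,\dots,0)\qquad\text{and}\qquad\E_{\cP}\|\Phi\|^2=m .
\]
Up to $\cP$-null sets, the polynomials of degree at most $d$ are the functions $q=\ip{w,\Phi}$ with $w\in\R^m$, and $\|q\|_2=\|w\|$.

As in \cite{DLNS24}, the algorithm is given the basis, and time is counted in arithmetic operations. When $\cP=\mu^{\otimes n}$ we use the products of univariate orthonormal polynomials of total degree at most $d$. Each has at most $d$ non-constant factors, so $\Phi(x)$ can be computed in time $O_d(n^d)$.

\subsection{Hypercontractivity and Anti-Concentration}\label{sec:hyper}

\begin{definition}
For $0<\rho\le1$, we call $\cP$ \emph{$(d,\rho)$-anticoncentrated} if $\|q\|_1\ge\rho\|q\|_2$ for every polynomial $q$ of degree at most $d$.
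\end{definition}

In \cite{DLNS24}, $\mu$ is called \emph{hypercontractive} if, for an absolute constant $K$ and for all $n$, all $k$ and all $r\ge2$, polynomials $q$ of degree at most $k$ satisfy
\begin{equation}\label{eq:hyper}
\|q\|_r\le(K\sqrt r)^k\,\|q\|_2\qquad\text{under }\mu^{\otimes n}.
\end{equation}
H\"older's inequality gives $\|q\|_2^3\le\|q\|_1\|q\|_4^2$. Hence the case $r=4$ of \eqref{eq:hyper} already shows that $\mu^{\otimes n}$ is $(d,\rho)$-anticoncentrated with $\rho=(2K)^{-2d}$.

\section{An \texorpdfstring{$O(n^{d/2})$}{O(n\^{}(d/2))}-Sample Algorithm for PTFs of Any Volume}

\begin{theorem}\label{thm:ub}
Let $0<\eps<1$ and let $\cP$ be $(d,\rho)$-anticoncentrated. Algorithm~\ref{alg:test} takes $O_d\big(n^{d/2}/(\rho\eps)^2\big)$ independent samples from a distribution $\cD$. It spends one evaluation of $\Phi$ and $O(m)$ further operations on each, and it has the following guarantees.
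\begin{enumerate}
\item When $\cD=\cP$, it answers ``un-truncated'' with probability at least $9/10$.
\item When $\cD=\cP|_f$ for a degree-$d$ PTF $f$ with $0<\vol(f)\le1-\eps$, it answers ``truncated'' with probability at least $9/10$.
\end{enumerate}
\end{theorem}

\begin{algorithm}[ht]
\caption{A two-sided test for truncation by a degree-$d$ PTF.}\label{alg:test}
\smallskip
\textbf{Input:} samples from $\cD$, and parameters $\eps,\rho$.
\begin{enumerate}
\item Set $\eta:=\rho\eps/22$ and $T:=\lceil\sqrt m/\eta^2\rceil$. Define the \emph{clipped features}
\[
\Psi(x):=\ind_G(x)\,\Phi(x)-e_1,\qquad\text{where }G:=\{x:\|\Phi(x)\|\le\sqrt m/\eta\}.
\]
\item In each of $1000$ rounds, take fresh samples $\bx_1,\dots,\bx_T,\by_1,\dots,\by_T$ and compute
\[
\bM:=\Big\langle\sum_{i=1}^T\Psi(\bx_i),\ \sum_{j=1}^T\Psi(\by_j)\Big\rangle .
\]
\item Answer ``truncated'' if $|\bM|\ge200\,T^2\eta^2$ in some round, and ``un-truncated'' if not.
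\end{enumerate}
\end{algorithm}

\begin{remark}
The upper bound in \cite[Section~3]{DLNS24} assumes that $\cP=\mu^{\otimes n}$ is hypercontractive and that $\vol(f)\ge2^{-n^{1/(4d+2)}}$. It gives the same two guarantees using
\[
\Theta_d\Big(n^{d/2}\big/\min\big\{1,\ \eps/(1-\eps),\ c^{\Theta(d)}/(1-\eps)\big\}^2\Big)
\]
samples, where $c=c(\mu)$, and $O_d(n^d)$ time per sample. The minimum is at most $2\eps$. By Sections~\ref{sec:features} and~\ref{sec:hyper}, Theorem~\ref{thm:ub} therefore meets both bounds for every $\eps$.
\end{remark}

\subsection{Useful Preliminaries}

The first lemma shows that the clipped features are bounded and that truncation moves their mean.

\begin{lemma}\label{lem:features}
In the setting of Theorem~\ref{thm:ub}, the map $\Psi$ of Algorithm~\ref{alg:test} satisfies:
\begin{enumerate}
\item[(a)] $\|\Psi(x)\|\le\sqrt m/\eta$ for all $x$, and $\|\E_{\cP}\Psi^{\otimes2}\|\le\sqrt m$;
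\item[(b)] $\|\E_{\cP}\Psi\|\le\eta$;
\item[(c)] $\|\E_{\cP|_f}\Psi\|\ge20\eta$ for every degree-$d$ PTF $f$ with $0<\vol(f)\le1-\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\Psi=(0,\chi_2,\dots,\chi_m)$ on $G$ and $\Psi=-e_1$ off $G$. This gives the first bound, and also
\[
\E_{\cP}\ip{w,\Psi}^2\le\E_{\cP}\Big(\sum_{i\ge2}w_i\chi_i\Big)^2+w_1^2=\|w\|^2\qquad\text{for all }w\in\R^m .
\]
So the $m$ eigenvalues of the matrix $\E_{\cP}\Psi^{\otimes2}$ lie in $[0,1]$, which gives the second bound.

(b) Markov's inequality for $\|\Phi\|^2$ gives $\cP(G^c)\le\eta^2$. By Cauchy--Schwarz,
\begin{equation}\label{eq:tail}
\E_{\cP}\big[\,|\ip{w,\Phi}|\,\ind_{G^c}\big]\le\eta\qquad\text{for every unit vector }w.
\end{equation}
Since $\E_{\cP}\Psi=-\E_{\cP}[\Phi\ind_{G^c}]$, the claim follows.

(c) Write $f=\ind\{p\ge0\}$. As $\vol(f)<1$, we have $\|p\|_2>0$, so after scaling $p=\ip{w,\Phi}$ for a unit vector $w$. The function $f/\vol(f)-1$ is at least $\eps$ where $p\ge0$, and equals $-1$ where $p<0$. Its product with $p$ is therefore at least $\eps|p|$ everywhere. Using $\|p\|_1\ge\rho$ and \eqref{eq:tail},
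\begin{equation}\label{eq:shift}
\big\langle w,\ \E_{\cP|_f}\Psi-\E_{\cP}\Psi\big\rangle
=\E_{\cP}\Big[\Big(\frac f{\vol(f)}-1\Big)\,p\,\ind_G\Big]
\ge\eps\,\E_{\cP}\big[|p|\,\ind_G\big]\ge\eps(\rho-\eta)\ge21\eta .
\end{equation}
Now apply (b) and the triangle inequality.
\end{proof}

The second lemma takes the place of the variance analysis. It makes no assumption about covariances.

\begin{lemma}\label{lem:fourth}
Let $\bZ$ be a random vector with $\E\bZ\ne0$ and $\|\bZ\|\le T\|\E\bZ\|$ almost surely. Let $\bX$ and $\bY$ be independent, each a sum of $T$ independent copies of $\bZ$. Then
\[
\Pr\Big[\,|\ip{\bX,\bY}|\ge\tfrac12T^2\|\E\bZ\|^2\Big]\ge\frac1{400}.
\]
\end{lemma}

\begin{proof}
Put $\bM=\ip{\bX,\bY}$, $s=(\E\bM^2)^{1/4}$ and $a_k=T\|\E\bZ^{\otimes k}\|$. We first check that $a_k\le s^k$ for $1\le k\le4$.
\begin{itemize}
\item For $k=1$, we have $a_1^2=\E\bM\le s^2$.
\item For $k=2$, the two matrices on the right of \eqref{eq:square} are positive semidefinite, so their inner product is nonnegative. Hence $a_2\le\|\E\bX^{\otimes2}\|$, which equals $s^2$ by \eqref{eq:tensor}.
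\item For $k=3,4$, let $\bZ'$ be an independent copy of $\bZ$. By hypothesis $|\ip{\bZ,\bZ'}|\le a_1^2\le s^2$. So \eqref{eq:tensor} gives
\[
a_k^2=T^2\,\E\ip{\bZ,\bZ'}^k\le s^{2k-4}\,T^2\,\E\ip{\bZ,\bZ'}^2=s^{2k-4}a_2^2\le s^{2k}.
\]
\end{itemize}
Now write $\bX=\bZ_1+\dots+\bZ_T$ and expand
\[
\E\bX^{\otimes4}=\sum_{i_1,i_2,i_3,i_4}\E[\bZ_{i_1}\otimes\bZ_{i_2}\otimes\bZ_{i_3}\otimes\bZ_{i_4}].
\]
Group the terms by the partition $\pi$ of $\{1,2,3,4\}$ that records which indices are equal. There are $15$ partitions. The group of $\pi$ has at most $T^{|\pi|}$ terms, and by independence each of them has norm $\prod_{B\in\pi}\|\E\bZ^{\otimes|B|}\|$. By \eqref{eq:tensor} and the triangle inequality,
\[
(\E\bM^4)^{1/2}=\|\E\bX^{\otimes4}\|\le\sum_\pi\prod_{B\in\pi}a_{|B|}\le15s^4=15\,\E\bM^2 .
\]
Applying \eqref{eq:pz} to $\bM^2$, we get $|\bM|\ge s^2/2\ge a_1^2/2$ with probability at least $\frac9{16\cdot225}=\frac1{400}$.
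\end{proof}

\subsection{Proof of Theorem~\ref{thm:ub}}

The algorithm takes $2000T=O(\sqrt m/(\rho\eps)^2)$ samples, and its running time is as stated. By the choice of $T$ we have $\sqrt m\le T\eta^2$.

\paragraph{Case 1: $\cD=\cP$.}
By \eqref{eq:tensor}, \eqref{eq:square} and Lemma~\ref{lem:features}(a,b), in each round
\[
(\E\bM^2)^{1/2}\le T\,\|\E_{\cP}\Psi^{\otimes2}\|+T^2\|\E_{\cP}\Psi\|^2\le T\sqrt m+T^2\eta^2\le2T^2\eta^2 .
\]
By Markov's inequality for $\bM^2$, a round reaches the threshold $200T^2\eta^2$ with probability at most $10^{-4}$. A union bound over the $1000$ rounds shows that the algorithm errs with probability at most $1/10$.

\paragraph{Case 2: $\cD=\cP|_f$.}
Let $\bZ=\Psi(\bx)$ with $\bx\sim\cD$. By Lemma~\ref{lem:features}(a,c), we have $\|\bZ\|\le T\eta$ and $\|\E\bZ\|\ge20\eta$. So Lemma~\ref{lem:fourth} applies, and each round reaches the threshold with probability at least $1/400$. The algorithm errs with probability at most $(1-1/400)^{1000}\le e^{-5/2}<1/10$. \qed

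\section{An \texorpdfstring{$\Omega(n^{d/2})$}{Omega(n\^{}(d/2))}-Sample Lower Bound for Balanced PTFs}

In this section the background distribution is $\cU$, the uniform distribution on $\cube$.

\begin{theorem}\label{thm:lb}
Let $n\ge2d$ and $N=\lfloor n/2\rfloor\binom{\lceil n/2\rceil}{d-1}$. Suppose that an algorithm takes $t$ samples and, with probability at least $2/3$ in each case,
\begin{enumerate}
\item answers ``un-truncated'' on samples from $\cU$, and
\item answers ``truncated'' on samples from $\cU|_f$, for every degree-$d$ PTF $f$ with $\vol(f)=1/2$.
\end{enumerate}
Then $t\ge\sqrt N/6=\Omega_d(n^{d/2})$.
\end{theorem}

This implies the lower bound in \cite[Section~4]{DLNS24}, which concerns algorithms that succeed with probability $99/100$ for all volumes $1/2\pm o(1)$.

\subsection{Useful Preliminaries}

We need one standard estimate, whose proof we include. See \cite{DMR18} for sharper forms.

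\begin{lemma}\label{lem:gauss}
For every positive semidefinite $t\times t$ matrix $\Sigma$,
\[
\dtv\big(\mathcal N(0,\Sigma),\mathcal N(0,I)\big)\le2\|\Sigma-I\| .
\]
\end{lemma}

\begin{proof}
We may assume $\|\Sigma-I\|\le1/2$, so the eigenvalues $\lambda_i$ of $\Sigma-I$ lie in $[-1/2,1/2]$. The Kullback--Leibler divergence of $\mathcal N(0,\Sigma)$ from $\mathcal N(0,I)$ is then
\[
\mathrm{KL}=\tfrac12\sum_i\big(\lambda_i-\ln(1+\lambda_i)\big)\le\tfrac12\sum_i\lambda_i^2=\tfrac12\|\Sigma-I\|^2 .
\]
Pinsker's inequality $\dtv\le\sqrt{\mathrm{KL}/2}$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lb}}

Let $H=\{1,\dots,\lfloor n/2\rfloor\}$, and let $\bar x$ denote $x$ with its coordinates in $H$ negated. Let $\cS$ be the family of $d$-element subsets of $\{1,\dots,n\}$ with exactly one element in $H$, so that $|\cS|=N$. Writing $x_S=\prod_{i\in S}x_i$, define
\[
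\bp(x)=\frac1{\sqrt N}\sum_{S\in\cS}\bm g_S\,x_S\qquad\text{and}\qquad\bm f=\ind\{\bp\ge0\},
\]
where the $\bm g_S$ are independent standard Gaussians. We have $\bp(\bar x)=-\bp(x)$, and almost surely $\bp$ has no zero on the cube. Thus $\bm f$ accepts exactly one point of each pair $\{x,\bar x\}$, and $\vol(\bm f)=1/2$.

Draw $\bu^{(1)},\dots,\bu^{(t)}\sim\cU$, independently of each other and of $\bp$. Given a random vector $\bz\in\R^t$, replace $\bu^{(i)}$ by $\bar{\bu}^{(i)}$ whenever $\bz_i<0$, and run the algorithm on the resulting points. We consider two choices of $\bz$.
\begin{itemize}
\item If $\bz\sim\mathcal N(0,I)$ is independent of everything else, the algorithm sees $t$ independent samples from $\cU$.
\item If $\bz_i=\bp(\bu^{(i)})$, then conditionally on $\bp$ it sees $t$ independent samples from $\cU|_{\bm f}$.
\end{itemize}
The probabilities that it answers ``truncated'' in the two experiments therefore differ by at least $1/3$.

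Conditionally on the points $\bu^{(i)}$, the experiments differ only in the law of $\bz$. This law is $\mathcal N(0,I)$ in the first and $\mathcal N(0,\bm\Sigma)$ in the second, where
\[
\bm\Sigma_{ij}=\frac1N\sum_{S\in\cS}\bu^{(i)}_S\bu^{(j)}_S .
\]
Here $\bm\Sigma_{ii}=1$, and $\E\bm\Sigma_{ij}^2=1/N$ for $i\ne j$ because the monomials $x_S$ are orthonormal. By Lemma~\ref{lem:gauss} and Cauchy--Schwarz,
\[
\frac13\le2\,\E\|\bm\Sigma-I\|\le2\sqrt{\frac{t(t-1)}N}\le\frac{2t}{\sqrt N}.
\]
Hence $t\ge\sqrt N/6$. \qed

\appendix

\section{Testing Truncation with the Unmodified Statistic}\label{app:original}

The tester of \cite{DLNS24} makes a single one-sided comparison using
\[
\bM_0=\frac1{T^2}\Big\langle\sum_{i=1}^T\big(\Phi(\bx_i)-e_1\big),\ \sum_{j=1}^T\big(\Phi(\by_j)-e_1\big)\Big\rangle .
\]
Here we prove its correctness for a range of volumes that contains theirs. The argument condenses their variance calculation by duality. Implicit constants depend on $d$ and $K$.

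\begin{proposition}
Let $\cP=\mu^{\otimes n}$ be hypercontractive, let $\rho=(2K)^{-2d}$, and let $T\ge Cn^{d/2}/\eps^2$ for a large enough $C=C(d,K)$. Consider the test that answers ``truncated'' if and only if $\bM_0\ge(\rho\eps)^2/2$. It is correct with probability at least $9/10$ when $\cD=\cP$, and when $\cD=\cP|_f$ for a degree-$d$ PTF $f$ with $2^{-n^{1/(2d)}}\le\vol(f)\le1-\eps$.
\end{proposition}

\begin{proof}
Let $v=\E_{\cD}\Phi-e_1$ and $A=\E_{\cD}\Phi^{\otimes2}$. If $\cD=\cP$, then $v=0$ and $A=I$. If $\cD=\cP|_f$, then $\|v\|\ge\rho\eps$, by the calculation \eqref{eq:shift} with $G=\R^n$. The matrix $\E_{\cD}(\Phi-e_1)^{\otimes2}$ is $A$ with its first row and column set to zero, so \eqref{eq:tensor} and \eqref{eq:square} give
\[
\E\bM_0=\|v\|^2\qquad\text{and}\qquad(\E\bM_0^2)^{1/2}\le\|v\|^2+\delta,\quad\text{where }\delta=\|A\|/T .
\]
The variance of $\bM_0$ is thus at most $2\delta\|v\|^2+\delta^2$, and Chebyshev's inequality settles both cases once $\delta\le(\rho\eps)^2/100$. Since $\|I\|=\sqrt m$, it remains to show that $\|A-I\|=O(n^{d/2})$ when $\cD=\cP|_f$.

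Index the product basis by multi-indices $\beta$ of total degree at most $d$, and let $\psi_{\beta\gamma}=\chi_\beta\chi_\gamma-\ind\{\beta=\gamma\}$. Under $\cP$ these functions have mean zero, and $\|\psi_{\beta\gamma}\|_2=O(1)$ by \eqref{eq:hyper} with $r=4$. Fix $\beta,\gamma$, and let $J$ be the union of their supports, so $|J|\le2d$. By independence of the coordinates, $\E_{\cP}[\psi_{\beta\gamma}\psi_{\beta'\gamma'}]=\E_{\cP}[\psi_{\beta\gamma}\chi_{\beta'}\chi_{\gamma'}]$ vanishes unless $\beta'$ and $\gamma'$ agree outside $J$ and are not both zero on $J$. In that case their common part outside $J$ has degree at most $d-1$, which leaves $O(n^{d-1})$ pairs $(\beta',\gamma')$. So the Gram matrix of the $\psi_{\beta\gamma}$ has absolute row sums, and hence operator norm, $O(n^{d-1})$.

For any matrix $B$ with $\|B\|=1$, the polynomial $q=\sum_{\beta,\gamma}B_{\beta\gamma}\psi_{\beta\gamma}$ therefore has $\|q\|_2=O(n^{(d-1)/2})$. Its degree is at most $2d$. Taking $r=2n^{1/(2d)}$ and using Jensen's inequality and \eqref{eq:hyper},
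\[
\ip{B,A-I}=\E_{\cD}\,q\le(\E_{\cD}|q|^r)^{1/r}\le\vol(f)^{-1/r}\|q\|_r\le\sqrt2\,(K^2r)^d\,\|q\|_2=O(n^{d/2}).
\]
Maximizing over $B$ gives $\|A-I\|=O(n^{d/2})$.
\end{proof}

\end{document}
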